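# A short proof of localization for the transient diffusion in a drifted Brownian potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreoletti and Devulder proved that a zero-speed transient diffusion in a drifted Brownian potential is, at time $t$, close to the bottom of the last deep valley it has visited. We give a short proof from the Green function formula, Plancherel's identity and a first-moment estimate. The proof also gives more: the distance to that bottom is tight, with exponential tails, for a wider range of valley depths.

## 1. Introduction

Fix $0<\kappa<1$. Let $W$ be a two-sided Brownian motion and put $V(x)=W(x)-\kappa x/2$. Given $V$, let $X$ be the diffusion with generator
$$\tfrac12 e^{V(x)}\frac{d}{dx}\Big(e^{-V(x)}\frac{d}{dx}\Big).$$
We write $P_z,E_z$ for its law and expectation given $V$, when started at $z$. We write $\mathbb P,\mathbb E$ for the joint (annealed) law of $V$ and $X$, with $X_0=0$. Put
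$$\overline X_t=\max_{s\le t}X_s,\qquad H(a)=\inf\{s\ge0:X_s=a\}.$$
The letter $C$ denotes constants depending only on $\kappa$.

For $h>0$, a point $m$ is an *$h$-minimum* if there are $u<m<v$ such that
$$V(m)=\min_{[u,v]}V,\qquad V(u)\ge V(m)+h,\qquad V(v)\ge V(m)+h.$$
Almost surely the $h$-minima form a discrete set, unbounded in both directions [7]. Let $m_h(y)$ be the largest $h$-minimum in $(-\infty,y]$. The point denoted $m_{N_t}$ in [1] is then $m_{h_t}(\overline X_t)$.

### Previous results

The main theorem of Andreoletti and Devulder is the following.

**Theorem A** ([1, Theorem 1.3]). *Let $\phi$ be positive and increasing, with $\phi(t)=o(\log t)$ and $\log\log t=o(\phi(t))$. Let $h_t=\log t-\phi(t)$. There is a constant $\mathcal C_1>0$ such that*
$$\lim_{t\to\infty}\mathbb P\big(|X_t-m_{h_t}(\overline X_t)|\le \mathcal C_1\phi(t)\big)=1.$$

To my knowledge, the proof in [1] is the only one. It draws on most of that 58-page paper. It decomposes $V$ around its $h$-minima, following Faggionato [7], and builds independent valleys. It then expands the Laplace transform of the time spent in a valley, proves a renewal theorem, and finishes with a coupling due to Brox [3]. The later paper [2] quotes the theorem and builds on the same machinery. The authors of [1] leave open whether their window is the best possible.

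Earlier, Enriquez, Sabot and Zindy [6] proved the analogue for random walks in random environment, with window $\eta\log t$ for any $\eta>0$. They remark, without proof, that any window tending to infinity should work for that model.

### What is new

We give a direct proof of a stronger statement.

**Theorem 1.** *Suppose that*
$$\log t-h_t\to\infty\qquad\text{and}\qquad h_t-\kappa^{-1}\log\log t\to\infty. \tag{1}$$
*Then for every $r>0$,*
$$\limsup_{t\to\infty}\ \mathbb P\big(|X_t-m_{h_t}(\overline X_t)|>r\big)\le Ce^{-\kappa^2r/80}.$$

The hypotheses of Theorem A imply (1) and $\phi(t)\to\infty$. So Theorem A follows, with any $\mathcal C_1>0$, and its window can be replaced by any function tending to infinity. The constant $80$ is not optimized. The renewal and aging results of [1] are neither used nor reproved here.

The proof rests on two observations.

1. The pair $(X,\overline X)$ has the explicit mean occupation density $2e^{V(y)-V(x)}$. A first-moment computation therefore bounds the *total time* during which $X$ is far from $m_h(\overline X)$.
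2. The time needed to cross one deep valley has a spread-out density. By Cauchy–Schwarz, this turns the bound on total time into a bound at the *fixed time* $t$.

### Standard facts

Besides the strong Markov property, Wald's identity and Plancherel's identity, we use only the following textbook formulas.

Almost surely $V(x)/x\to-\kappa/2$ as $|x|\to\infty$. For such a potential, for $z\le a$ and bounded Borel $g$, the Green function formula reads
$$E_z\int_0^{H(a)}g(X_s)\,ds=2\int_z^a e^{V(y)}\int_{-\infty}^y g(x)e^{-V(x)}\,dx\,dy. \tag{2}$$
This is the formula for a bounded interval [9, Ch. VII, §3], with scale density $e^V$ and speed density $2e^{-V}$, after the left endpoint is sent to $-\infty$. In particular $E_zH(a)<\infty$.

For $u,v>0$, the drifted Brownian motion $(V(x))_{x\ge0}$ satisfies
$$\mathbb P(V\text{ hits }u\text{ before }-v)=\frac{1-e^{-\kappa v}}{e^{\kappa u}-e^{-\kappa v}},\qquad \mathbb P\Big(\sup_{x\ge0}V(x)\ge u\Big)=e^{-\kappa u}. \tag{3}$$
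Its hitting time of $-1$ has mean $2/\kappa$, and its mean occupation measure is
$$\int_0^\infty\mathbb P(V(x)\in dv)\,dx=\frac2\kappa\min(1,e^{-\kappa v})\,dv,\qquad v\in\mathbb R. \tag{4}$$

## 2. From total time to a fixed time

In this section the potential is fixed. For $b>0$ and a Borel set $B\subset\mathbb R\times[0,\infty)$, we have
$$G_b(B):=E_0\int_0^{H(b)}\mathbf 1_B(X_s,\overline X_s)\,ds=2\int_0^b\!\int_{-\infty}^y\mathbf 1_B(x,y)\,e^{V(y)-V(x)}\,dx\,dy. \tag{5}$$
Indeed, both sides are finite measures in $B$. Since $\{\overline X_s<a\}=\{s<H(a)\}$, formula (2) shows that they agree on all sets $A\times[0,a)$. Hence they are equal.

For $a>0$, define
$$D(a)=\max_{0\le c\le a}\Big(\int_0^c e^{-V}\Big)\Big(\int_c^a e^{V}\Big).$$
This is Muckenhoupt's quantity from Hardy's inequality; see [8] for its known relation to exponential moments of hitting times. We use it to bound their density.

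**Lemma 2.** *Under $P_0$, the hitting time $H(a)$ has a density $f_a$ with $\int f_a^2\le 1/D(a)$.*

*Proof.* Fix $\xi\in\mathbb R$, write $H=H(a)$, and put $\psi(x)=E_xe^{-i\xi H}$ for $x\le a$. Take expectations in the identity
$$1-e^{-i\xi H}=i\xi\int_0^He^{-i\xi(H-s)}\,ds.$$
The Markov property at time $s$ and (2) give
$$1-\psi(z)=\int_z^ae^Vq,\qquad\text{where}\quad q(y)=2i\xi\int_{-\infty}^ye^{-V}\psi .$$
So $\psi$ and $q$ are $C^1$, with $\psi'=e^Vq$ and $q'=2i\xi e^{-V}\psi$. Since $|\psi|\le1$ and $q(-\infty)=0$, integrating $(\bar\psi q)'$ gives
$$(\bar\psi q)(x)=\int_{-\infty}^xe^V|q|^2+2i\xi\int_{-\infty}^xe^{-V}|\psi|^2 .$$
Now $(|\psi|^2)'=2e^V\operatorname{Re}(\bar\psi q)$ and $(|q|^2)'=4\xi e^{-V}\operatorname{Im}(\bar\psi q)$. Therefore
$$(|\psi|^2)'(x)=2e^{V(x)}\int_{-\infty}^xe^V|q|^2,\qquad (|q|^2)'(x)=8\xi^2e^{-V(x)}\int_{-\infty}^xe^{-V}|\psi|^2 .$$
In particular $|\psi|$ and $|q|$ are nondecreasing. Integrating the second identity over $[0,c]$ and the first over $[c,a]$, we get
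$$|q(c)|^2\ge4\xi^2|\psi(0)|^2\Big(\int_0^ce^{-V}\Big)^2,\qquad 1=|\psi(a)|^2\ge|\psi(0)|^2+|q(c)|^2\Big(\int_c^ae^{V}\Big)^2 .$$
With the best choice of $c$, these combine to
$$\big|E_0e^{-i\xi H(a)}\big|^2\le\frac1{1+4\xi^2D(a)^2}.$$
By Plancherel's theorem, $H(a)$ has a density, and
$$\int f_a^2\le\frac1{2\pi}\int_{\mathbb R}\frac{d\xi}{1+4\xi^2D(a)^2}=\frac1{4D(a)}.\qquad\square$$

**Proposition 3.** *For all $a,b,t>0$ and all Borel $B\subset\mathbb R\times[0,\infty)$,*
$$P_0\big((X_t,\overline X_t)\in B\big)\le\frac{E_0H(a)}t+\sqrt{\frac t{D(b)}}+\sqrt{\frac{G_b(B)}{D(a)}}. \tag{6}$$

*Proof.* Let $B'=B\cap\{y<b\}$. The event on the left is contained in
$$\{H(a)>t\}\ \cup\ \{H(b)\le t\}\ \cup\ \{H(a)\le t,\ (X_t,\overline X_t)\in B'\}.$$
Markov's inequality bounds the probability of the first event. The second has probability $\int_0^tf_b\le\sqrt{t/D(b)}$, by Cauchy–Schwarz and Lemma 2.

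For the third, put $g(s)=P_a\big((X_s,\overline X_s)\in B'\big)$. After time $H(a)$, the running maximum of $X$ equals the running maximum of the path restarted at $H(a)$. So by the strong Markov property, the third event has probability $\int_0^tf_a(t-s)g(s)\,ds$, and
$$\int_0^\infty g^2\le\int_0^\infty g=E_0\int_{H(a)}^\infty\mathbf 1_{B'}(X_s,\overline X_s)\,ds\le G_b(B).$$
Cauchy–Schwarz and Lemma 2 give the last term of (6). $\square$

Combining the law of a hitting time with a mean occupation time is familiar from local limit theorems for ballistic walks; see [5]. Here an upper bound suffices, so no limit law is needed.

## 3. Two estimates on the potential

The first estimate supplies the points $a$ and $b$ in (6). It uses the standard device of cutting the potential at its successive descents, as in [6].

**Lemma 4.** *For each $\ell\ge3$ there is a stopping time $a_\ell>0$ of $(V(x))_{x\ge0}$ such that:*

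1. *$V(y)-V(x)\le\ell$ whenever $0\le x\le y\le a_\ell$;*
2. *$\mathbb E\,a_\ell\le Ce^{\kappa\ell}$;*
3. *$\mathbb E[1/D(a_\ell)]\le Ce^{-\ell}$.*

*Proof.* For $k=0,1,\dots$, let $T_k=\inf\{x\ge0:V(x)=-k\}$. The pieces
$$\big(V(T_k+s)+k\big)_{0\le s\le T_{k+1}-T_k}$$
are i.i.d., with mean length $2/\kappa$. Call a piece *high* if it reaches $\ell-2$. By (3), this has probability $p\ge(1-e^{-\kappa})e^{-\kappa\ell}$.

Let $n$ be the index of the first high piece. Let $T_n+\theta$ and $c$ be the first points after $T_n$ at which $V+n$ equals $1$ and $\ell-2$, respectively. Define $a_\ell=c+\theta'$ as the first point after $c$ at which $|V-V(c)|=1$. Then $c$ and $a_\ell$ are stopping times, and $a_\ell\le T_{n+1}$.

If $y\le a_\ell$ lies in $[T_k,T_{k+1}]$, then $V(y)\le-k+\ell-1$, while $V\ge-k-1$ on $[0,y]$. This proves item 1. Wald's identity gives $\mathbb E\,T_{n+1}=2/(\kappa p)$, which proves item 2.

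For item 3, note that $V\le-n+1$ on $[T_n,T_n+\theta]$ and $V\ge-n+\ell-3$ on $[c,a_\ell]$. Hence
$$D(a_\ell)\ge\theta\theta'e^{\ell-4}.$$
Let $\tau$ be the exit time of $(V(x))_{x\ge0}$ from $(-1,1)$. By the strong Markov property at $c$, the variable $\theta'$ is independent of $\theta$ and has the law of $\tau$.

The first high piece has the law of a piece conditioned to be high. A piece is high exactly when it exits $(-1,1)$ at $1$ and its continuation then reaches $\ell-2$ before $-1$. Given exit at $1$, the continuation is independent of the exit time. So $\theta$ has the law of $\tau$ given $V(\tau)=1$, which does not depend on $\ell$.

Finally, for $s\le1$,
$$\mathbb P(\tau\le s)\le\mathbb P\Big(\max_{[0,s]}|W|\ge\tfrac12\Big)\le2e^{-1/(8s)}.$$
Thus $\mathbb E[1/\tau]<\infty$, and so $\mathbb E[1/(\theta\theta')]\le C$. $\square$

The second estimate controls $G_b(B)$. For a finite stopping time $\sigma\ge0$ of $V$, put
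$$I_\ell(\sigma)=\int_\sigma^\infty e^{V(y)}\mathbf 1\{V(y)\le\ell\}\,dy .$$
For all $u\in\mathbb R$ and $v\le\ell$, we have $\min(1,e^{\kappa(u-v)})\le e^{\kappa(u\wedge\ell)}e^{-\kappa v}$. So the strong Markov property and (4) give
$$\mathbb E\,I_\ell(\sigma)\le\frac2\kappa\,\mathbb E\,e^{\kappa(V(\sigma)\wedge\ell)}\int_{-\infty}^\ell e^{(1-\kappa)v}\,dv=Ce^{(1-\kappa)\ell}\,\mathbb E\,e^{\kappa(V(\sigma)\wedge\ell)}. \tag{7}$$
This is where the assumption $\kappa<1$ is essential.

**Lemma 5.** *Let $0<h\le\ell$ and $r>0$, and put*
$$J=\int_0^\infty e^{V(y)}\,\mathbf 1\{V(y)\le\ell,\ |m_h(y)|>r\}\,dy .$$
*Then*
$$\mathbb EJ\le Ce^{(1-\kappa)\ell}\Big(e^{-(1-\kappa)(\ell-h)}+e^{-\kappa^2r/8}+(1+\ell)e^{-\kappa h}\Big).$$

*Proof.* Define the event $A=\{V(z)\le0\text{ for some }z\le-r\}$ and the finite stopping times
$$\sigma=\inf\{z\ge r:V(z)\le0\},\qquad \rho=\inf\Big\{z\ge0:\max_{[0,z]}V-V(z)\ge h\Big\}.$$

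*Claim: if $A$ fails, $0\le y<\sigma\wedge\rho$ and $V(y)>h$, then $|m_h(y)|\le r$.*

Write $m=m_h(y)$. Since $V(-\infty)=+\infty$, the function $V$ attains its minimum over $(-\infty,y]$ at some point $z$. We have $V(z)\le V(0)=0$ and $V(y)>h$, so $z$ is an $h$-minimum. As $A$ fails, $z>-r$. Hence $m\ge z>-r$.

Suppose that $m>r$. Since $m\le y<\sigma$, we have $V(m)>0$. By the definition of an $h$-minimum, there is $u<m$ with $V(u)\ge V(m)+h$ and $V\ge V(m)>0$ on $[u,m]$. Since $V(0)=0$, this forces $u>0$. But then $\rho\le m\le y$, a contradiction. This proves the claim.

The claim gives
$$J\le I_h(0)+\mathbf 1_AI_\ell(0)+I_\ell(\sigma)+I_\ell(\rho).$$
The event $A$ is independent of $I_\ell(0)$, so by (7),
$$\mathbb EJ\le Ce^{(1-\kappa)\ell}\Big(e^{-(1-\kappa)(\ell-h)}+\mathbb P(A)+\mathbb E\,e^{\kappa V(\sigma)}+\mathbb E\,e^{\kappa(V(\rho)\wedge\ell)}\Big).$$

It remains to bound the last three terms. The process $(-V(-s))_{s\ge0}$ has the law of $(V(s))_{s\ge0}$. By the Markov property at $r$ and (3), $\mathbb P(A)=\mathbb E\,e^{\kappa(V(r)\wedge0)}$. Also $V(\sigma)=V(r)\wedge0\le V(r)/2$. Thus
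$$\mathbb P(A)=\mathbb E\,e^{\kappa V(\sigma)}\le\mathbb E\,e^{\kappa V(r)/2}=e^{-\kappa^2r/8}.$$
Finally $V(\rho)\le S-h$, where $S=\sup_{x\ge0}V(x)$ is exponential with rate $\kappa$ by (3). Hence
$$\mathbb E\,e^{\kappa(V(\rho)\wedge\ell)}\le e^{-\kappa h}\,\mathbb E\,e^{\kappa(S\wedge(\ell+h))}=e^{-\kappa h}\big(1+\kappa(\ell+h)\big)\le2(1+\ell)e^{-\kappa h}.\qquad\square$$

## 4. Proof of Theorem 1

Fix $r>0$ and $K\ge1$. All $o(1)$ terms refer to $t\to\infty$ with $r$ and $K$ fixed. For large $t$, we apply Proposition 3 with
$$a=a_{\log(t/K)},\qquad b=a_{\log(Kt)},\qquad B=\{(x,y):|x-m_{h_t}(y)|>r\}.$$
Put
$$\Gamma=2\Big(\int_{-\infty}^0e^{-V}\Big)\Big(\int_0^\infty e^V\Big),\qquad \mathcal E=\{\Gamma\le\sqrt t,\ b\le K^2t^\kappa\}.$$
The variable $\Gamma$ is almost surely finite and does not depend on $t$. So by Markov's inequality and item 2 of Lemma 4,
$$\mathbb P(\mathcal E^c)\le C/K+o(1).$$

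Write $V_x(y)=V(x+y)-V(x)$. For each $x$, the two-sided process $V_x$ has the law of $V$. In (5), the region $x<0$ contributes at most $\Gamma$. So for any Borel set $F$ and any $\ell\ge3$, item 1 of Lemma 4 gives
$$G_{a_\ell}(F)\le\Gamma+2\int_0^{a_\ell}\!\int_0^\infty e^{V_x(y)}\,\mathbf 1\{V_x(y)\le\ell\}\,\mathbf 1_F(x,x+y)\,dy\,dx. \tag{8}$$
We now bound the expectation on $\mathcal E$ of each term of (6).

**First term.** Take $F=\mathbb R\times[0,\infty)$ and $\ell=\log(t/K)$ in (8), so that the left side is $E_0H(a)$. Since $a$ is a stopping time, the event $\{x<a\}$ is independent of $(V_x(y))_{y\ge0}$. By Fubini's theorem, (7) and item 2 of Lemma 4,
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\frac{E_0H(a)}t\Big]\le\frac{\sqrt t+2\,\mathbb E[a]\;\mathbb E\,I_\ell(0)}t\le\frac CK+o(1).$$
(This use of Fubini's theorem is the same as in [1, Lemma 3.6].)

**Second term.** By Jensen's inequality and item 3 of Lemma 4,
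$$\mathbb E\sqrt{t/D(b)}\le CK^{-1/2}.$$

**Third term.** Take $F=B$ and $\ell=\log(Kt)$ in (8). The $h$-minima of $V_x$ are those of $V$ shifted by $-x$. So the inner integral in (8) is exactly the functional $J$ of Lemma 5, with $h=h_t$, evaluated at $V_x$. By (1), we have $\ell-h_t\to\infty$ and $(1+\ell)e^{-\kappa h_t}\to0$. Hence
$$\mathbb E[\mathbf 1_{\mathcal E}G_b(B)]\le\sqrt t+2K^2t^\kappa\,\mathbb EJ\le CK^3t\,\big(e^{-\kappa^2r/8}+o(1)\big).$$
Item 3 of Lemma 4 gives $\mathbb E[1/D(a)]\le CK/t$. By Cauchy–Schwarz,
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\sqrt{G_b(B)/D(a)}\Big]\le CK^2e^{-\kappa^2r/16}+o(1).$$

Adding these three bounds and $\mathbb P(\mathcal E^c)$, we obtain
$$\limsup_{t\to\infty}\mathbb P\big(|X_t-m_{h_t}(\overline X_t)|>r\big)\le C\big(K^{-1/2}+K^2e^{-\kappa^2r/16}\big).$$
With $K=e^{\kappa^2r/40}$, both terms in the parentheses equal $e^{-\kappa^2r/80}$. This proves Theorem 1, and with it Theorem A. $\square$
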